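\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\buy}{\mathrm{buy}}
\newcommand{\sell}{\mathrm{sell}}

\begin{document}
\title{Combinatorial Auctions with Costly Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\em ``Neither a borrower nor a lender be $\ldots$''}

\hspace{2.5cm} --- William Shakespeare, Hamlet, Act I, Scene 3
\end{quote}
\begin{quote}\small
{\em ``Natura non facit saltum.''} [Nature makes no jump.]

\hspace{2.5cm} --- Motto of Alfred Marshall, Principles of Economics (1890)
\end{quote}

\begin{abstract}
We study auctions in which bidder $i$ has a private value $v_i$ per unit and bears a publicly known convex cost $\beta_i(p)$ for paying $p$. Such costs describe bidders who borrow at interest, or who value money more as they have less of it. Goel, Mirrokni and Paes Leme \cite{GMP19} gave a truthful Pareto-optimal auction of a divisible good for two bidders who borrow at a common rate once their budgets run out. We settle the case of more bidders: with three or more there is no such auction, whatever the positive budgets and however small the positive interest rate. Our main result shows that the obstacle is the abruptness with which interest begins. If marginal costs rise gradually, in the sense that $\beta_i\beta_i''\le\frac14(\beta_i')^2$ over the relevant payments, then there is a deterministic, truthful, Pareto-optimal auction for any number of bidders. The costs may differ between bidders, the goods may be divisible or indivisible, and the supply may be any polymatroid. Both results are built on the trading paths of Fiat, Leonardi, Saia and Sankowski \cite{FLSS}.
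\end{abstract}

\newpage
\section{Introduction}

A firm that bids for advertising or for spectrum usually has some cash on hand and can raise more at a price. The two best understood models of a bidder both miss this:
\begin{enumerate}
\item With quasi-linear utility, the last dollar hurts no more than the first. The Vickrey auction is then truthful and efficient.
\item With a hard budget, all dollars are alike up to a limit, and no further dollar can be had. Clinching auctions are then truthful and Pareto-optimal.
\end{enumerate}
Between the two lies a bidder whose cost of paying is a convex function of the payment. Che and Gale \cite{CG} compare standard auctions for such bidders, and Greenwald, Oyakawa and Syrgkanis \cite{GOS} study revenue maximization. We ask whether these bidders can be served truthfully and Pareto-optimally.

For hard public budgets the answer is known. Dobzinski, Lavi and Nisan \cite{DLN} adapted Ausubel's clinching auction \cite{Aus} to identical items. Fiat, Leonardi, Saia and Sankowski \cite{FLSS} allowed each bidder its own set of interest. Their analysis rests on an equivalence: an outcome is Pareto-optimal exactly when everything is sold and there is no {\sl trading path}, a chain of reassignments that profits the bidders at its two ends. Clinching was later extended to polymatroids, with divisible \cite{GMP15} and indivisible \cite{HS} goods, and to payment limits that depend on the quantity won \cite{GMP14}. In all of these papers, utility is quasi-linear wherever it is finite.

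Less is known once the marginal cost of money varies. Bidders who want a single item can be served using minimum Walrasian prices \cite{MS}. For bidders who want many units, the closest results treat {\em two} bidders. Goel, Mirrokni and Paes Leme \cite{GMP19} sell a divisible good to two bidders who pay a common interest rate on spending beyond their budgets. Their work leaves open the case of more bidders. Baisa \cite{Baisa} proves existence for identical indivisible units and two bidders with single-dimensional types and positive wealth effects, and proves impossibility for multi-dimensional types.\footnote{Working versions of \cite{Baisa}, from December 2016 and February 2019, also announce an impossibility theorem for three or more bidders in his general model of preferences over indivisible units. That announcement is absent from the published abstract. Our impossibility theorem concerns a divisible good and every instance of the specific model of \cite{GMP19}.} We know of no earlier truthful Pareto-optimal auction that serves an arbitrary number of bidders, for an arbitrary supply, when the costs are strictly convex and strictly increasing.

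Our {\bf setting} is as follows.
\begin{itemize}
\item The bidders are $N=\{1,\ldots,n\}$. Bidder $i$ has a private value $0\le v_i\le\bar v_i$ per unit. The bound $\bar v_i$ is public and may be infinite.
\item Bidder $i$ has a public {\sl cost} $\beta_i:\mathbb R\to\mathbb R$, which is convex and strictly increasing, with $\beta_i(0)=0$.
\item The supply is a public monotone submodular function $f$ on subsets of $N$, with $f(\emptyset)=0$. An allocation $x\ge0$ is feasible if $x(S)=\sum_{i\in S}x_i\le f(S)$ for all $S$. We write $f_i=f(\{i\})$.
\item Goods are either divisible, which we denote by $\delta=0$, or indivisible, denoted by $\delta=1$. In the latter case $f$ and $x$ are integral.
\item An outcome $(x,p)$ is a feasible allocation together with payments $p\in\mathbb R^n$. It gives utility $v_ix_i-\beta_i(p_i)$ to bidder $i$, and $\sum_ip_i$ to the seller.
\end{itemize}
A single divisible good has $f(S)=1$ for all $S\ne\emptyset$. By Hall's theorem, the market of \cite{FLSS}, in which bidder $i$ wants the items of a public set $S_i$, has $f(S)=|\bigcup_{i\in S}S_i|$ and $\delta=1$.

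An outcome is {\sl Pareto-optimal} if no outcome is at least as good for the seller and every bidder, and better for one of them. As in \cite{FLSS}, the competing outcome may use negative payments. An auction maps bids to outcomes. We call it {\sl admissible} if it has four properties:
\begin{enumerate}
\item Truthfulness: bidding $v_i$ is a dominant strategy.
\item Bidder rationality: a truthful bidder never has negative utility.
\item No positive transfers: every payment is nonnegative.
\item Pareto-optimality: truthful bids always yield a Pareto-optimal outcome.
\end{enumerate}

\section{Our Results}

We construct an admissible auction whenever marginal costs do not rise too quickly. For a differentiable cost, let
\begin{equation}\label{eq:b}
b_i(q)=\beta_i'\Big(\beta_i^{-1}\big(\min\{q,\bar v_if_i\}\big)\Big),\qquad q\ge0 .
\end{equation}
This is the marginal cost of money to a bidder who has already borne a cost of $q$. We freeze it at $\bar v_if_i$, since no rational bidder bears more. It is positive, continuous and nondecreasing.

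\begin{definition}\label{def:gentle}
The cost $\beta_i$ is {\em gentle} if it is differentiable, $b_i$ is bounded, and
\[
b_i(hq)\le h^{1/4}\,b_i(q)\qquad\text{for all } h\ge1,\ q\ge0 .
\]
\end{definition}

Boundedness is automatic if $\bar v_i$ is finite. For a twice differentiable cost, the inequality says that $\beta_i\beta_i''\le\frac14(\beta_i')^2$ wherever $0\le\beta_i\le\bar v_if_i$.

\begin{theorem}\label{thm:main}
If all costs are gentle, then an admissible auction exists. This holds for every number of bidders and every supply $f$, with divisible or indivisible goods.
\end{theorem}

The following costs are gentle, and may be mixed freely in one auction.
\begin{itemize}
\item Logarithmic utility of wealth $W$, that is, $\beta_i(p)=-W\ln(1-p/W)$, provided that $\bar v_if_i\le W/4$. (Continue $\beta_i$ linearly beyond $p=W/2$.) Here $b_i(q)=e^{q/W}$ on the relevant range.
\item Exponential utility, $\beta_i(p)=(e^{ap}-1)/a$, provided that $a\bar v_if_i\le1/3$. Here $b_i(q)=1+aq$ on the relevant range.
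\item A budget $B$ beyond which interest is phased in: $b_i(q)=\min\{\rho,\max\{1,(q/B)^{1/4}\}\}$. This allows any $\rho>1$ and unbounded values.
\end{itemize}

In the model of \cite{GMP19}, the marginal cost instead jumps from $1$ to $\rho$ at the budget. We prove that {\em three such bidders never admit an admissible auction}, for any $\rho>1$ and any positive budgets (Theorem \ref{thm:imp}). So the two-bidder auction of \cite{GMP19} cannot be extended to even one more bidder. For example, a $5\%$ rate charged from the first borrowed dollar rules out every auction. The same rate, phased in over a loan of about $21\%$ of the budget, is covered by Theorem \ref{thm:main}.

Fiat et al.\ use trading paths to certify the outcome of an ascending auction. We use their absence to {\em define} the allocation. Whether a path is profitable depends on the payments, which in turn depend on the allocation rule, so we need a fixed point. A fixed point also underlies Baisa's two-bidder construction \cite{Baisa}. The new difficulty with three bidders is that a higher bid can impoverish one rival and thereby enrich another, who then competes harder. We find bounds on these effects that reproduce themselves under iteration, and under which the iteration contracts.

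Section \ref{sec:auction} constructs the auction and proves it truthful. Section \ref{sec:po} proves it Pareto-optimal. Section \ref{sec:frontier} presents the impossibility results.

\section{Auctions with Costly Money via Iterated Tariffs}
\label{sec:auction}

Throughout this section the costs are gentle. A bidder who bids zero is removed, gets nothing and pays nothing. We therefore work with profiles $v\in(0,\infty)^n$. The construction is defined on all of them, including those that exceed the bounds $\bar v_i$.

A set $S$ is {\sl tight} at a feasible $x$ if $x(S)=f(S)$. By submodularity, unions and intersections of tight sets are tight. We say that $x$ {\sl sells everything} if $N$ is tight. In that case, let $T_x(i)$ be the smallest tight set containing $i$, and write
\[
j\to_x i\qquad\text{if } j\in T_x(i) \text{ and } j\ne i .
\]
If $j\to_x i$, then no tight set contains $i$ without $j$. In particular $x_i<f_i$. Also $x_j>0$, since otherwise $N\setminus\{j\}$ would be tight. Hence a small amount, or a whole unit when $\delta=1$, can be moved from $j$ to $i$. In the market of \cite{FLSS}, such a move is a reassignment of items along an alternating path.

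An {\sl offer curve} for bidder $i$ is a positive, continuous, nonincreasing function $m_i$ on $[0,f_i]$. Think of $m_i(z)$ as the price per unit that $i$ offers for more goods when it holds $z$.

\begin{definition}
An allocation $x$ is {\em balanced} for offer curves $m=(m_i)$ if it sells everything and
\[
m_i(x_i)\le m_j(x_j-\delta)\qquad\text{whenever } j\to_x i .
\]
\end{definition}

The next lemma says that the bidder whose offers rise by the largest factor cannot lose goods.

\begin{lemma}\label{lem:compare}
Every family of offer curves has a balanced allocation. Let $x$ be balanced for $m$ and $x'$ for $m'$. Suppose that for some bidder $i$ and some $\theta>0$ we have, pointwise, $m'_i>\theta m_i$ and $m'_l\le\theta m_l$ for all $l\ne i$. Then $x'_i\ge x_i$.
\end{lemma}

\noindent See Appendix \ref{app:compare} for the proof.

\medskip
Offer curves will come from tariffs. A {\sl tariff system} $Q$ specifies numbers $Q_i(z;v_{-i})\ge0$, continuous and nondecreasing in $z\in[0,f_i]$. This is the cost, measured in utility, that $i$ bears for $z$ units when the others bid $v_{-i}$.

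\begin{definition}
A tariff system is {\em tame} if multiplying any one bid $v_l$, $l\ne i$, by any $h\ge1$ changes $Q_i(z;v_{-i})$ to a number between $h^{-1}Q_i(z;v_{-i})$ and $h^2Q_i(z;v_{-i})$.
\end{definition}

Given $Q$ and $v$, define the effective marginal cost $\hat b_i$ and the offer curve $m^Q_i$ by
\begin{equation}\label{eq:offer}
\frac1{\hat b_i(w,q)}=\int_0^1\frac{ds}{b_i(q+\delta ws)},
\qquad
m_i^Q(z;v)=\frac{v_i}{\hat b_i\big(v_i,Q_i(z;v_{-i})\big)} .
\end{equation}
For divisible goods, $\hat b_i(w,q)$ is just $b_i(q)$. In both cases $\hat b_i$ is continuous and nondecreasing in each argument, and gentleness gives
\begin{equation}\label{eq:scale}
\hat b_i(w',q')\le K^{1/4}\,\hat b_i(w,q)\qquad\text{if } K\ge1,\ w'\le Kw,\ q'\le Kq .
\end{equation}
We use (\ref{eq:scale}) in both directions. If neither argument grows by more than a factor $K$, then $\hat b_i$ grows by at most $K^{1/4}$. If neither shrinks by more than $K$, then $\hat b_i$ shrinks by at most $K^{1/4}$.

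Let $x^Q(v)$ be any allocation balanced for the curves $m_i^Q(\cdot\,;v)$. Following Myerson \cite{Mye}, we charge for each unit the lowest bid that wins it. This gives a new tariff system $\Phi Q$:
\begin{equation}\label{eq:phi}
\tau_i^Q(z;v_{-i})=\inf\{w>0: x_i^Q(w,v_{-i})\ge z\},
\qquad
(\Phi Q)_i(z;v_{-i})=\int_0^z\tau_i^Q(s;v_{-i})\,ds .
\end{equation}
The thresholds $\tau_i^Q$ are nondecreasing in $z$. To see that they are bounded, put $R=\sup_{i,q}b_i(q)/\min_ib_i(0)$. If $w>Rv_l$ for all $l\neq i$, then every offer of $i$ exceeds every offer of the others. Balance then forces $T_x(i)=\{i\}$, so $x_i=f_i$.

The auction is given in Algorithm \ref{alg}. We next show that the limit in it exists.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{Auction with Costly Money}{$v,\{\beta_i\},f$}
\State Remove the bidders who bid zero
\State $Q^0\gets0$, and $Q^{\nu+1}\gets\Phi Q^\nu$ for $\nu=0,1,2,\ldots$
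\State $Q^*\gets\lim_\nu Q^\nu$
\State $x^*\gets x^{Q^*}(v)$
\State $p_i^*\gets\beta_i^{-1}\big(Q_i^*(x_i^*;v_{-i})\big)$ for every remaining bidder $i$
\EndProcedure
\end{algorithmic}
\caption{Combinatorial Auction with Costly Money}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:tame}
If $Q$ is tame, then $x_i^Q$ is nondecreasing in $v_i$, and $\Phi Q$ is tame.
\end{lemma}
\begin{proof}
Multiply $v_i$ by $H>1$. The tariff of $i$ is unchanged, so by (\ref{eq:scale}) its offers are multiplied by at least $H^{3/4}$. Any other tariff shrinks by at most a factor $H$, so the other offers are multiplied by at most $H^{1/4}$. By Lemma \ref{lem:compare}, $x_i^Q$ does not fall.

For tameness, fix $l\ne i$ and $h\ge1$. We consider two changes of the bids.
\begin{enumerate}
\item {\em Multiply $v_l$ by $h$, and $v_i$ by any $H>h^2$.} The tariff of $i$ grows by at most $h^2<H$, so the offers of $i$ are multiplied by at least $H^{3/4}$. The tariff of $l$ shrinks by at most $H$, so the offers of $l$ are multiplied by at most $hH^{1/4}$. The tariff of any third bidder shrinks by at most $hH$, so its offers are multiplied by at most $(hH)^{1/4}\le hH^{1/4}$. Since $hH^{1/4}<H^{3/4}$, Lemma \ref{lem:compare} shows that $x_i^Q$ does not fall.

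Thus, if a bid $w$ wins at least $z$ units before $v_l$ is raised, then $Hw$ does so afterwards. Letting $H\downarrow h^2$, we see that multiplying $v_l$ by $h$ multiplies each threshold of $i$ by at most $h^2$.

\item {\em Divide $v_l$ by $h$, and multiply $v_i$ by any $H>h$.} The tariff of $i$ grows by at most $h<H$, so the offers of $i$ are again multiplied by at least $H^{3/4}$. Both arguments of $\hat b_l$ shrink by at most $H$, so the offers of $l$ are multiplied by at most $h^{-1}H^{1/4}$. The tariff of any third bidder shrinks by at most $h^2H$, so its offers are multiplied by at most $(h^2H)^{1/4}$. Both factors are less than $H^{3/4}$, so $x_i^Q$ does not fall.

Letting $H\downarrow h$, we see that dividing $v_l$ by $h$ multiplies each threshold of $i$ by at most $h$. Equivalently, multiplying $v_l$ by $h$ multiplies it by at least $h^{-1}$.
\end{enumerate}
Integrating these bounds on the thresholds shows that $\Phi Q$ is tame.
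\end{proof}

Call $Q$ and $\tilde Q$ {\sl $\gamma$-close}, for $\gamma\ge1$, if $Q\le\gamma\tilde Q$ and $\tilde Q\le\gamma Q$ pointwise.

\begin{lemma}\label{lem:contract}
Let $Q$ and $\tilde Q$ be tame. Then $\Phi Q$ and $\Phi\tilde Q$ are $R^2$-close. If $Q$ and $\tilde Q$ are $\gamma$-close, then $\Phi Q$ and $\Phi\tilde Q$ are $\gamma^{2/3}$-close.
\end{lemma}
\begin{proof}
Pass from the offers under $Q$ at $v$ to the offers under $\tilde Q$ at $(Hv_i,v_{-i})$, where $H>1$. Suppose that for every $v$ and every $H>H_0$ the allocation of $i$ does not fall. Then $\tau_i^{\tilde Q}\le H_0\tau_i^Q$. By symmetry and integration, it suffices to establish this for $H_0=R^2$ and, in the second case, for $H_0=\gamma^{2/3}$.

The offers of $i$ are always multiplied by at least $H/R$, and the other offers by at most $R$. So Lemma \ref{lem:compare} applies when $H>R^2$.

Now let the systems be $\gamma$-close. The tariff of $i$ grows by at most $\gamma$, so its offers are multiplied by at least $H\max\{H,\gamma\}^{-1/4}$. Any other tariff shrinks by at most $\gamma H$, so the other offers are multiplied by at most $(\gamma H)^{1/4}$. The first factor exceeds the second if $H^3>\gamma\max\{H,\gamma\}$. This holds for $H>\gamma^{2/3}$, because then $H^3>\gamma^2$ and $H^2>\gamma$.
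\end{proof}

\begin{lemma}\label{lem:fixed}
The limit $Q^*$ in Algorithm \ref{alg} exists, is a tame tariff system, and satisfies $\Phi Q^*=Q^*$.
\end{lemma}
\begin{proof}
The zero system is tame, so every $Q^\nu$ is tame. By Lemma \ref{lem:contract}, $Q^\nu$ and $Q^{\nu+1}$ are $R^{2(2/3)^{\nu-1}}$-close for $\nu\ge1$. The exponents are summable. Hence $Q^\nu$ converges pointwise to a limit $Q^*$ that is $\gamma_\nu$-close to $Q^\nu$, where $\gamma_\nu=R^{6(2/3)^{\nu-1}}\to1$.

For fixed $v_{-i}$ the convergence is uniform in $z$, so $Q^*$ is continuous in $z$. Monotonicity and tameness pass to the limit. Finally, $\Phi Q^*$ is $\gamma_\nu^{2/3}$-close to $Q^{\nu+1}$ for every $\nu\geq1$, and so it equals $Q^*$.
\end{proof}

\begin{lemma}\label{lem:truthful}
Algorithm \ref{alg} is truthful, is bidder rational, and makes no positive transfers.
\end{lemma}
\begin{proof}
Payments are nonnegative because $Q^*\ge0$. Fix $v_{-i}$ and write $\tau(s)=\tau_i^{Q^*}(s;v_{-i})$. By Lemma \ref{lem:fixed}, any bid that wins $z$ units gives $i$ the utility $\int_0^z(v_i-\tau(s))\,ds$. This includes the zero bid, for which $z=0$. If $v_i=0$, then $z=0$ is optimal. If $v_i>0$, then
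\begin{equation}\label{eq:threshold}
\tau(s)\le v_i\ \text{ for } s\le x_i^*,\qquad\qquad \tau(s)\ge v_i\ \text{ for } s>x_i^* .
\end{equation}
The first inequality follows from the definition of $\tau$, and the second from the monotonicity in Lemma \ref{lem:tame}. So $z=x_i^*$ maximizes the utility, and in particular is at least as good as $z=0$.
\end{proof}

\section{Pareto-Optimality of the Auction with Costly Money}
\label{sec:po}

To finish the proof of Theorem \ref{thm:main} we need the following.

\begin{theorem}\label{thm:po}
The outcome $(x^*,p^*)$ of Algorithm \ref{alg} is Pareto-optimal.
\end{theorem}

Section \ref{sec:paths} carries the trading path criterion over to convex costs. Section \ref{sec:nopaths} verifies it for our auction.

\subsection{Buying prices, selling prices, and trading paths}
\label{sec:paths}

In this subsection the costs need not be gentle, or even differentiable. Fix positive values and an outcome $(x,p)$. Let $\buy_i$ be the highest price per unit that $i$ would pay for more goods, and $\sell_i$ the lowest price at which it would give some up. For divisible goods these are given by one-sided derivatives:
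\[
\buy_i=\frac{v_i}{\beta_i'(p_i+)},\qquad \sell_i=\frac{v_i}{\beta_i'(p_i-)} .
\]
For indivisible goods they are defined by
\[
\beta_i(p_i+\buy_i)-\beta_i(p_i)=v_i,\qquad
\sell_i=\sup\{d:\beta_i(p_i)-\beta_i(p_i-d)\le v_i\} .
\]
Convexity gives $0<\buy_i\le\sell_i\le\infty$.

\begin{definition}
Suppose that $x$ sells everything. A {\em trading path} of $(x,p)$ is a pair $j\to_x i$ with $\buy_i>\sell_j$.
\end{definition}

\begin{theorem}\label{thm:paths}
When all values are positive, an outcome is Pareto-optimal if and only if it sells everything and has no trading path.
\end{theorem}

\noindent For hard budgets this criterion is due to Fiat et al.\ \cite{FLSS}, and its formulation by tight sets to Goel et al.\ \cite{GMP15}. Appendix \ref{app:paths} proves the version above.

\subsection{The outcome $(x^*,p^*)$ has no trading path}
\label{sec:nopaths}

\begin{proof}[Proof of Theorem \ref{thm:po}]
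Suppose first that all values are positive. Abbreviate $Q_i(z)=Q_i^*(z;v_{-i})$ and $m_i(z)=m_i^{Q^*}(z;v)$. The allocation $x^*$ is balanced, so it sells everything. Let $j\to_{x^*}i$. We show that
\begin{equation}\label{eq:chain}
\buy_i=m_i(x_i^*)\le m_j(x_j^*-\delta)\le\sell_j .
\end{equation}
The middle inequality is balance. For the other two, note that (\ref{eq:threshold}) gives $Q_l(z)\le v_lz$ for every bidder $l$ and every $z\le x_l^*$. Since $x_i^*+\delta\le f_i$, the offers in (\ref{eq:chain}) evaluate $b_i$ and $b_j$ only at arguments up to $\bar v_if_i$ and $\bar v_jf_j$, respectively. So the truncation in (\ref{eq:b}) has no effect on them.

If $\delta=0$, then $m_l(x_l^*)=v_l/\beta_l'(p_l^*)=\buy_l=\sell_l$ for $l=i,j$, and (\ref{eq:chain}) follows.

If $\delta=1$, then $1/b_l$ is the derivative of $\beta_l^{-1}$ on this range. For the two offers in question, (\ref{eq:offer}) becomes
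\[
m_l(z)=\beta_l^{-1}\big(Q_l(z)+v_l\big)-\beta_l^{-1}\big(Q_l(z)\big).
\]
This gives $m_i(x_i^*)=\buy_i$. Next put $d=m_j(x_j^*-1)$ and $p^+=\beta_j^{-1}(Q_j(x_j^*-1)+v_j)$. By (\ref{eq:threshold}) we have $Q_j(x_j^*)\le Q_j(x_j^*-1)+v_j$, so $p_j^*\le p^+$. Convexity yields
\[
\beta_j(p_j^*)-\beta_j(p_j^*-d)\le\beta_j(p^+)-\beta_j(p^+-d)=v_j ,
\]
that is, $d\le\sell_j$. This proves (\ref{eq:chain}), and Theorem \ref{thm:paths} gives Pareto-optimality.

Finally, suppose that some values are zero. A Pareto improvement cannot charge those bidders a positive amount, and can benefit one of them only by paying it. Deleting them, and returning any such money to the seller, gives a Pareto improvement for the remaining bidders and the seller. We have just shown that there is none.
\end{proof}

\section{Locating the Frontier}
\label{sec:frontier}

Theorem \ref{thm:main} limits the speed at which marginal costs rise. One might hope that the limit is unnecessary, since clinching handles hard budgets, where the rise is infinite. The natural test is the {\sl interest cost} of \cite{GMP19}, with budget $B_i$ and interest rate $\rho-1$:
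\begin{equation}\label{eq:interest}
\beta_i(p)=p+(\rho-1)\max\{0,\,p-B_i\}.
\end{equation}
The endpoints $\rho=1$ and $\rho=\infty$ correspond to the Vickrey auction and the clinching auction. Every case in between fails.

\begin{theorem}\label{thm:imp}
Let $1<\rho<\infty$ and $0<B_1,B_2,B_3<\infty$. Consider one divisible good and $n\ge3$ bidders. Suppose that bidders $1,2,3$ have the costs (\ref{eq:interest}) and value bounds $\bar v_i\ge\rho(B_1+B_2+B_3)$. Then no admissible auction exists.
\end{theorem}

\noindent The proof is in Appendix \ref{app:imp}. It follows that Theorem \ref{thm:main} needs a quantitative hypothesis, and that differentiability alone would not do.

\begin{corollary}\label{cor:exponent}
Theorem \ref{thm:main} becomes false if the exponent $1/4$ in Definition \ref{def:gentle} is replaced by a sufficiently large constant, even for three bidders and one divisible good.
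\end{corollary}
\begin{proof}
Fix $\rho$ and the budgets, and let values be unbounded. Let $\beta_i^E$ equal $p$ for $p\le B_i$ and have marginal cost $b_i(q)=\min\{\rho,\max\{1,(q/B_i)^E\}\}$. This cost satisfies Definition \ref{def:gentle} with exponent $E$. As $E\to\infty$, it converges uniformly to (\ref{eq:interest}).

Suppose that admissible auctions exist for a sequence $E\to\infty$. At each profile $v$, their allocations lie in $[0,1]$ and the payments of $i$ lie in $[0,v_i]$. By Tychonoff's theorem, a subnet of these auctions converges at every profile. The limit is feasible, truthful and bidder rational for the costs (\ref{eq:interest}), and makes no positive transfers.

Suppose that some outcome of the limit has a Pareto improvement. By redistributing a little money from a party who gains, we can make the improvement strict for the seller and for every bidder. It then also improves on the auctions far enough along the subnet, which is impossible. So the limit is admissible, contrary to Theorem \ref{thm:imp}.
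\end{proof}

\newpage
\appendix

\begin{table}[ht]
\centering
\begin{tabular}{|l|p{11.5cm}|}
\hline
Symbol & Meaning\\ \hline
$f$, $f_i$ & The supply function, and the most that bidder $i$ can receive\\
$\delta$ & $0$ for divisible goods, $1$ for indivisible goods\\
$\beta_i$, $b_i$, $\hat b_i$ & Cost, marginal cost and effective marginal cost of money\\
$T_x(i)$ & The smallest set that is tight at $x$ and contains $i$\\
$j\to_x i$ & Goods can be moved from $j$ to $i$ at $x$\\
$Q_i$, $m_i^Q$, $\tau_i^Q$ & Tariff, offer curve and thresholds of bidder $i$\\
$\Phi Q$ & The tariffs obtained by integrating the thresholds $\tau^Q$\\
$\buy_i$, $\sell_i$ & The prices at which $i$ would buy or sell after the auction\\
$B_i$, $\rho$ & Budget, and marginal cost beyond it, in (\ref{eq:interest})\\
$u_i$, $c_i$, $a_i$ & Utility, capacity, and capacity truncated at $1$ (Appendix \ref{app:imp})\\ \hline
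\end{tabular}
\caption{Summary of notation}
\end{table}

\section{Proof of Lemma \ref{lem:compare}}
\label{app:compare}

\begin{proof}
Allocations that sell everything exist, for example $x_i=f(\{1,\ldots,i\})-f(\{1,\ldots,i-1\})$, and they form a compact set. Among them, maximize $\sum_i\int_0^{x_i}m_i(z)\,dz$ if $\delta=0$, or $\sum_i\sum_{z=0}^{x_i-1}m_i(z)$ if $\delta=1$. If $j\to_x i$ and $m_i(x_i)>m_j(x_j-\delta)$, then moving a small amount, respectively one unit, from $j$ to $i$ increases the objective. So every maximizer is balanced.

For the comparison, suppose that $x'_i<x_i$. Lemma \ref{lem:exchange} below gives a bidder $l$ with $x'_l>x_l$, $i\to_x l$ and $l\to_{x'}i$. Note that $x'_i\le x_i-\delta$ and $x_l\le x'_l-\delta$. Since both allocations are balanced and offer curves are nonincreasing,
\begin{align*}
m'_i(x'_i)&\le m'_l(x'_l-\delta)\le\theta\,m_l(x'_l-\delta)\le\theta\,m_l(x_l)\\
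&\le\theta\,m_i(x_i-\delta)\le\theta\,m_i(x'_i)<m'_i(x'_i),
\end{align*}
a contradiction.
\end{proof}

We used the classical simultaneous exchange property (see \cite{Mur}). It takes the place of the decomposition of two matchings into alternating paths in \cite{FLSS}.

\begin{lemma}\label{lem:exchange}
If $x$ and $x'$ sell everything and $x'_i<x_i$, then some $l$ has $x'_l>x_l$, $i\to_x l$ and $l\to_{x'}i$.
\end{lemma}
\begin{proof}
Let $S$ be the union of all sets that are tight at $x$ and omit $i$. Let $S'=T_{x'}(i)$. Feasibility, tightness and submodularity give
\[
x(S'\setminus S)\le f(S\cup S')-f(S)\le f(S')-f(S\cap S')\le x'(S'\setminus S).
\]
As $i\in S'\setminus S$ and $x'_i<x_i$, some other $l\in S'\setminus S$ has $x'_l>x_l$. Since $l\in S'$, we have $l\to_{x'}i$. Since $l\notin S$, every set that is tight at $x$ and contains $l$ also contains $i$. Hence $i\to_x l$.
\end{proof}

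\section{Proof of Theorem \ref{thm:paths}}
\label{app:paths}

\begin{proof}
{\em The conditions are necessary.} If $N$ is not tight, then some bidder lies in no tight set and can be given more goods for free. If $j\to_x i$ is a trading path, choose $\lambda$ with $\sell_j<\lambda<\buy_i$. Move $\varepsilon$ units from $j$ to $i$, raise $p_i$ by $\lambda\varepsilon$, and lower $p_j$ by $\lambda\varepsilon$. Take $\varepsilon=1$ for indivisible goods, and $\varepsilon$ small otherwise. Both bidders gain, and nobody else is affected.

{\em The conditions are sufficient.} Define $\mu_j=\max\{\buy_i:j\in T_x(i)\}$. Since $j\in T_x(j)$ and there is no trading path, $\buy_j\le\mu_j\le\sell_j$. If $j\in T_x(i)$ and $i\in T_x(l)$, then $j\in T_x(l)$. Therefore $j\in T_x(i)$ implies $\mu_j\ge\mu_i$. So each set $S_\lambda=\{i:\mu_i\ge\lambda\}$ is the union of the sets $T_x(i)$ over its members, and is tight.

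We claim that
\begin{equation}\label{eq:support}
\beta_i(p_i+k\mu_i)-\beta_i(p_i)\ge kv_i
\end{equation}
for all real $k$ if $\delta=0$, and for all integers $k$ if $\delta=1$. In the first case, $v_i/\mu_i$ is a subgradient of $\beta_i$ at $p_i$. In the second, $\buy_i\le\mu_i\le\sell_i$ gives (\ref{eq:support}) for $k=\pm1$. The other integers follow because the left side is convex in $k$ and vanishes at $0$.

Let $(x',p')$ be at least as good as $(x,p)$ for every bidder, so that $\beta_i(p'_i)-\beta_i(p_i)\le v_i(x'_i-x_i)$. Taking $k=x'_i-x_i$ in (\ref{eq:support}) gives $p'_i-p_i\le\mu_i(x'_i-x_i)$, with strict inequality if $i$ gains. Summing,
\[
\sum_i(p'_i-p_i)\le\sum_i\mu_i(x'_i-x_i)=\int_0^\infty\big(x'(S_\lambda)-f(S_\lambda)\big)\,d\lambda\le0 .
\]
So the seller cannot gain, and the seller loses if any bidder gains.
\end{proof}

\section{Remarks and Limitations}

\begin{enumerate}
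\item Every finite round of Algorithm \ref{alg} already gives an exactly truthful auction: allocate by $x^{Q^\nu}$ and charge by $Q^{\nu+1}$. The proof of Lemma \ref{lem:truthful} applies unchanged. The limit is needed only for exact Pareto-optimality.
\item The tariffs converge geometrically, at a rate independent of $n$ and $f$. Each round, however, refers to all bid profiles, and we make no claim of polynomial running time.
\item By Theorem \ref{thm:main} and Corollary \ref{cor:exponent}, the supremum of the exponents that can be allowed in Definition \ref{def:gentle} is finite and at least $1/4$. We do not determine it.
\end{enumerate}

\section{Proof of Theorem \ref{thm:imp}}
\label{app:imp}

Assume that an admissible auction exists. A bidder with value zero pays zero, by rationality and the absence of positive transfers. By Pareto-optimality, it also receives nothing if some other value is positive. Fixing the values of bidders $4,\ldots,n$ at zero, we may therefore assume that $n=3$. Put
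\[
B=B_1+B_2+B_3 .
\]
All profiles below lie in $(0,\rho B]^3$.

The idea is as follows. A bidder with value $\rho r$ will borrow in order to buy at any price below $r$, so it imposes a floor price $r$ on its rivals. We take $r$ just below $B$, so that the three budgets together can buy slightly more than the whole good at the floor price. We then show that all three budgets must be spent, at prices so close to the floor that the supply is exceeded.

\subsection{Every admissible auction obeys a clinching formula}

Let $u_i(v)=v_ix_i(v)-\beta_i(p_i(v))$. We apply Myerson's characterization \cite{Mye}, with $\beta_i(p_i)$ in the role of the payment. It states that in a truthful auction $x_i$ is nondecreasing in $v_i$ and, as $u_i(0,v_{-i})=0$,
\begin{equation}\label{eq:myerson}
u_i(v)=\int_0^{v_i}x_i(w,v_{-i})\,dw .
\end{equation}
Define the {\sl capacity} $c_i(v)=(B_i+u_i(v))/v_i$. Since $v_i(x_i-c_i)=\beta_i(p_i)-B_i$, the numbers $x_i-c_i$ and $p_i-B_i$ have the same sign. We say that $i$ is {\sl exhausted} if $x_i\ge c_i$, and that $i$ {\sl borrows} if $x_i>c_i$.

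The price $\buy_i$ is $v_i/\rho$ if $i$ is exhausted, and $v_i$ otherwise. The price $\sell_j$ is $v_j/\rho$ if $j$ borrows, and $v_j$ otherwise. With one good, $j\to_x i$ holds for $j\neq i$ exactly when $x_j>0$. Theorem \ref{thm:paths} therefore gives $x_1+x_2+x_3=1$ and three rules.
\begin{enumerate}
\item[(P1)] If $x_j>0$ and $v_i>v_j$, then $i$ is exhausted.
\item[(P2)] If $v_j<v_i/\rho$ for some $i$, then $x_j=0$.
\item[(P3)] If $j$ borrows, then $v_j$ is a highest value, and every $i$ with $v_i>v_j/\rho$ is exhausted.
\end{enumerate}

\begin{lemma}\label{lem:formula}
Let $a_l=\min\{1,c_l\}$ and $M=\max_{l\ne i}v_l$. If $v_i\notin\{v_l/\rho,\,v_l,\,\rho v_l\}$ for both $l\ne i$, then
\[
x_i=\begin{cases}
0 & \text{if } v_i<M/\rho,\\[2pt]
\min\Big\{a_i,\ \max\big\{0,\ 1-\sum_{l:\,v_l>v_i}a_l\big\}\Big\} & \text{if } M/\rho<v_i<M,\\[4pt]
\max\Big\{a_i,\ 1-\sum_{l\ne i:\,v_l>v_i/\rho}a_l\Big\} & \text{if } v_i>M .
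\end{cases}
\]
\end{lemma}
\begin{proof}
The first case is (P2).

In the second case, $x_i\le a_i$ by (P3). If $x_i>0$, then every higher bidder $l$ holds at least $a_l$, by (P1). So $x_i$ is at most the stated value. Conversely, suppose that $x_i<a_i$. Then $i$ is not exhausted, so lower bidders hold nothing by (P1), and nobody borrows by (P3). Hence $x_i\ge1-\sum_{l:\,v_l>v_i}a_l$.

In the third case, the other bidders do not borrow, by (P3), and those outside the sum hold nothing, by (P2). So $x_i$ is at least the second term. By (P1), either $i$ is exhausted or $x_i=1$, so $x_i\ge a_i$ as well. If $x_i>a_i$, then $i$ borrows. By (P3), each bidder $l$ in the sum then holds at least $a_l$, so $x_i$ equals the second term.
\end{proof}

\begin{lemma}\label{lem:cont}
Each $u_i$ is continuous on $(0,\rho B]^3$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. For $0<y\le3\rho B$, let $D(y)$ be the supremum of $|a_i(v)-a_i(v')|$ over all bidders $i$ and all profiles with $\|v-v'\|_\infty\le\eta$ and $v_1+v_2+v_3\le y$. The function $D$ is nondecreasing and at most $1$.

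Take such a pair $v,v'$, and let $0<w\le\min\{v_i,v'_i\}$. Exclude those $w$ that lie between $\sigma v_l$ and $\sigma v'_l$, endpoints included, for some $l\ne i$ and $\sigma\in\{1/\rho,1,\rho\}$. The excluded set has measure at most $6\rho\eta$. For every other $w$, Lemma \ref{lem:formula} applies to $(w,v_{-i})$ and $(w,v'_{-i})$ with the same case and the same index set. Thus
\[
|x_i(w,v_{-i})-x_i(w,v'_{-i})|\le3D(y-v_i+w).
\]
By (\ref{eq:myerson}),
\begin{equation}\label{eq:udiff}
|u_i(v)-u_i(v')|\le\eta+6\rho\eta+3\int_0^yD(y')\,dy' .
\end{equation}
For $u\ge0$ and $w>0$, the function $\min\{1,(B_i+u)/w\}$ is $(1/B_i)$-Lipschitz in each variable. With $B_0=\min_iB_i$, we obtain
\[
D(y)\le\frac1{B_0}\Big(8\rho\eta+3\int_0^yD(y')\,dy'\Big).
\]
Gr\"onwall's inequality gives $D(y)\le(8\rho\eta/B_0)e^{3y/B_0}$. So the right side of (\ref{eq:udiff}) is at most a constant times $\eta$.
\end{proof}

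\begin{lemma}\label{lem:rich}
Some bidder has positive utility at the profile $(B,B,B)$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem:cont}, the sum $c_2+c_3$ at $(w,B,B)$ tends to $(B_2+B_3)/B<1$ as $w\uparrow B$. The second case of Lemma \ref{lem:formula} then gives $x_1(w,B,B)>0$ for all $w<B$ close enough to $B$. By (\ref{eq:myerson}), $u_1(B,B,B)>0$, a contradiction.
\end{proof}

\subsection{A profile at which the good is oversold}

Renumber the bidders so that $U=\frac12u_3(B,B,B)>0$. Choose $0<\kappa\le U/2$ so small that $s=B+\kappa/2$ and $t=B+\kappa$ satisfy
\begin{equation}\label{eq:choice}
t<\rho B,\qquad\frac2t+\frac1{\rho B}>\frac2B,\qquad u_3(t,s,t)\ge U,\qquad u_3(s,t,t)\ge U .
\end{equation}
This is possible by Lemma \ref{lem:cont}. These numbers now stay fixed. For a small $\zeta>0$, put
\[
r=B-\zeta,\qquad r'=r+\zeta^2,\qquad v^*=(\rho r,\ \rho r,\ \rho r'),\qquad y_i=\frac{B_i-\zeta}{r}.
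\]
For $\zeta$ small enough, $r'<B<s<t<\rho r$ and $0<y_i<\min\{1,B_i/r'\}$.

\begin{claim}\label{cl:floor}
If bidder $i$ does not borrow and some other bidder has value at least $\rho r$, then $x_i\le B_i/r$.
\end{claim}
\begin{proof}
By (P2), bids below $r$ win nothing for $i$, so we may assume $v_i\ge r$. Monotonicity and (\ref{eq:myerson}) give $u_i\le(v_i-r)x_i$. Hence $rx_i\le\beta_i(p_i)\le B_i$.
\end{proof}

\begin{claim}\label{cl:lower}
Let $r'<w\le v_i^*$. Then $x_i(w,v^*_{-i})\ge y_i$. If $i$ is exhausted at $(w,v^*_{-i})$, then moreover
\[
x_i(v^*)\ge y_i+\frac{\zeta-\zeta^2}{w}.
\]
\end{claim}
\begin{proof}
By monotonicity, it suffices to prove the first statement for $w$ close to $r'$. If $i$ is exhausted, then $x_i\ge B_i/w>y_i$ for such $w$. Otherwise nobody borrows, by (P3), because $w>r'\ge v_l^*/\rho$ for all $l$. Each of the other two bidders faces a value of at least $\rho r$, namely that of the remaining one. Claim \ref{cl:floor} gives $x_i\ge1-(B-B_i)/r=y_i$.

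The first statement and (\ref{eq:myerson}) imply $u_i(w,v^*_{-i})\ge(w-r')y_i$. If $i$ is exhausted at $(w,v^*_{-i})$, then by monotonicity
\[
x_i(v^*)\ge c_i(w,v^*_{-i})\ge\frac{B_i+(w-r')y_i}{w}=y_i+\frac{\zeta-\zeta^2y_i}{w}.
\]
The second statement follows, as $y_i<1$.
\end{proof}

\begin{claim}\label{cl:early}
For small enough $\zeta$, bidder $1$ is exhausted at $(t,v_2^*,v_3^*)$, and bidder $2$ is exhausted at $(v_1^*,t,v_3^*)$.
\end{claim}
\begin{proof}
The two statements are symmetric, so we prove the first. Let $\xi=x_2(t,s,v_3^*)$ and $\Delta=\min\{B_2,U/2\}/B$. Note that $\Delta$ is positive and independent of $\zeta$. We first show that
\begin{equation}\label{eq:xi}
\xi\le B_2/B-\Delta\le B_2/r-\Delta .
\end{equation}
This is clear if $\xi=0$, so let $\xi>0$. Then bidder $1$ is exhausted at $(t,s,v_3^*)$, by (P1), and holds at least $B_1/t$.

For $t<w\le v_3^*$, bidder $3$ has the highest value at $(t,s,w)$. By (P1) it holds at least $\min\{1,c_3(t,s,w)\}$ there. Letting $w\downarrow t$, and using monotonicity and (\ref{eq:choice}), we get
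\[
x_3(t,s,v_3^*)\ge\min\{1,(B_3+U)/t\}.
\]
The left side is less than $1$, since $\xi>0$. It is therefore at least $(B_3+U)/t$. Hence
\[
0<\xi\le1-\frac{B_1+B_3+U}{t}=\frac{B_2+\kappa-U}{t}\le\frac{B_2-U/2}{B},
\]
which proves (\ref{eq:xi}).

Now suppose that bidder $1$ is not exhausted at $v=(t,v_2^*,v_3^*)$. Since $t>r'$, nobody borrows at $v$, by (P3). Claim \ref{cl:floor} gives $x_1(v)\le B_1/r$ and $x_3(v)\le B_3/r$.

Against the values $t$ and $v_3^*$, bidder $2$ wins nothing with bids below $r$, and at most $\xi$ with bids up to $s$. So (\ref{eq:myerson}) gives $u_2(v)\le(s-r)\xi+(v_2^*-s)x_2(v)$, and therefore
\[
B_2\ge\beta_2(p_2(v))\ge s\,x_2(v)-(s-r)\xi .
\]
Using (\ref{eq:xi}) and $s-r\ge\kappa/2$, we obtain $x_2(v)\le B_2/r-\kappa\Delta/(2s)$. Adding the three bounds yields
\[
1\le\frac{B}{B-\zeta}-\frac{\kappa\Delta}{2s},
\]
which is false for small $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
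By Claim \ref{cl:lower}, $x_1(v^*)\ge y_1>0$. Since $v_3^*>v_1^*$, rule (P1) shows that bidder $3$ is exhausted at $v^*$. Apply the second part of Claim \ref{cl:lower} to bidder $3$ with $w=\rho r'$. By Claim \ref{cl:early}, it also applies to bidders $1$ and $2$ with $w=t$. As $y_1+y_2+y_3=1-2\zeta/r$, we obtain
\[
1=\sum_{i=1}^3x_i(v^*)\ge1-\frac{2\zeta}{r}+(\zeta-\zeta^2)\Big(\frac2t+\frac1{\rho r'}\Big).
\]
Subtract $1$, divide by $\zeta$, and let $\zeta\to0$. This gives $2/B\ge2/t+1/(\rho B)$, contradicting (\ref{eq:choice}).
\end{proof}

\end{document}
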